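# A short proof of Schoemann's classification of parallel torsion forms on almost Hermitian six-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schoemann classified the torsion forms of almost Hermitian six-manifolds with parallel characteristic torsion, together with their isotropy groups. We give a short elementary proof, based on Takagi's factorization of a symmetric $3\times3$ matrix and three evaluations of the first Bianchi identity. The proof also gives the full isotropy group of each normal form and removes two redundancies from the original list.

## 1. The theorem

Let $(M^6,g,J)$ be a connected almost Hermitian manifold. Let $\nabla$ be a connection with $\nabla g=0$ and $\nabla J=0$ whose torsion $T(x,y,w)=\langle T(x,y),w\rangle$ is a 3-form. Such a connection is unique and is called the characteristic connection [FI]. We assume
$$\nabla T=0,\qquad T\ne0.$$
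The second condition only excludes Kähler manifolds.

We identify vectors with covectors and write $e_{ij}=e_i\wedge e_j$. An orthonormal frame is *adapted* if $Je_{2k-1}=e_{2k}$. The Kähler form is then $\Omega=e_{12}+e_{34}+e_{56}$, and $z_k=e_{2k-1}+ie_{2k}$ are complex coordinates on the tangent space.

The torsion splits orthogonally as $T=T_2+T_{12}+T_6$. Here $T_2$ has type $(3,0)+(0,3)$, $T_6=\Omega\wedge X$ for a vector $X$, and $T_{12}$ is orthogonal to all forms of these two kinds. The three parts correspond to the Gray–Hervella classes $W_1,W_3,W_4$. The *strict type* lists those that are nonzero.

Let $G\subset U(3)$ be the isotropy group of $T$ and $G_0$ its identity component. Put
$$U(2)_k=\{\operatorname{diag}(v,(\det v)^k):v\in U(2)\}.$$
We regard $SU(2)$ as a subgroup of $U(2)_0$, and write $\mathbb T^2\subset U(2)_0$ and $\mathbb T^1\subset SU(2)$ for the diagonal tori. Let $SO(3)\subset SU(3)$ be the subgroup of real matrices, and let $s(z_1,z_2,z_3)=(z_2,z_1,-z_3)$.

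With the abbreviations
$$\rho=e_{12}+e_{34},\qquad \kappa=e_{12}-e_{34},\qquad \mu=e_{13}-e_{24},\qquad \nu=e_{14}+e_{23},$$
Schoemann's two families of forms are
$$T=(\alpha_1\nu+\alpha_5\rho)\wedge e_5+\kappa\wedge q,\qquad q=\alpha_3e_5+\alpha_4e_6, \tag{F1}$$
$$T=\alpha_1(\nu\wedge e_5+\mu\wedge e_6)+\alpha_2(-\mu\wedge e_5+\nu\wedge e_6)+\beta_1\,\kappa\wedge e_5+\beta_2(\mu\wedge e_5+\nu\wedge e_6). \tag{F2}$$
Write $q\succ0$ if $\alpha_3>0$, or if $\alpha_3=0$ and $\alpha_4>0$.

**Theorem** (Schoemann [S, Theorem 3.1]). *Near each point of $M$ there is an adapted frame in which $T$ is one of the forms in the table, with constant coefficients. The strict type and, up to conjugacy, the isotropy group are as shown. Different rows, and different parameters within a row, give different $U(3)$-orbits.*

| Row | Family | Conditions | Strict type | $G$ |
|---|---|---|---|---|
| I | F1 | $\alpha_1=0,\ q=0,\ \alpha_5>0$ | $W_4$ | $U(2)_0$ |
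| II | F1 | $\alpha_1>0,\ q=0,\ \alpha_5=0$ | $W_1\oplus W_3$ | $SU(2)\rtimes\langle s\rangle$ |
| III | F1 | $\alpha_1>0,\ q\succ0,\ \alpha_5=0,\ \alpha_3^2+\alpha_4^2\ne\alpha_1^2$ | $W_1\oplus W_3$ | $\mathbb T^1\rtimes\langle s\rangle$ |
| IV | F1 | $\alpha_1=0,\ q\succ0,\ \alpha_5>0$ | $W_3\oplus W_4$ | $\mathbb T^2$ |
| V | F1 | $\alpha_1>0,\ q=0,\ \alpha_5>0$ | $W_1\oplus W_3\oplus W_4$ | $SU(2)$ |
| VI | F1 | $\alpha_1>0,\ q\succ0,\ \alpha_5>0$ | $W_1\oplus W_3\oplus W_4$ | $\mathbb T^1$ |
| VII | F2 | $\alpha_1>0,\ \alpha_2=\beta_1=\beta_2=0$ | $W_1$ | $SU(3)$ |
| VIII | F2 | $\alpha_1=\alpha_2=\beta_1=0,\ \beta_2>0$ | $W_3$ | $U(2)_1$ |
| IX | F2 | $\alpha_1=\alpha_2=\beta_2=0,\ \beta_1>0$ | $W_3$ | $\mathbb T^2\rtimes\langle s\rangle$ |
| X | F2 | $\alpha_1=\alpha_2=0,\ \beta_1=2\beta_2>0$ | $W_3$ | $SO(3)$ |
| XI | F2 | $(\alpha_1,\alpha_2)\ne(0,0),\ \beta_1=2\beta_2>0$ | $W_1\oplus W_3$ | $SO(3)$ |

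The last two columns give Table 1 of [S]. In particular, $\dim G\ge1$, strict type $W_1\oplus W_4$ is impossible, and disconnected groups appear exactly in the types $W_3$ and $W_1\oplus W_3$.

**Two corrections.** Our table lists the same orbits as Table 2 of [S], but omits two kinds of repetition. Both omissions are necessary for the statement to be true.

1. In rows VIII–XI, Table 2 of [S] allows either sign of the $\beta_j$. But $-I\in U(3)$ sends $T$ to $-T$, so a sign must be fixed, as it is in [S, Theorem 3.4].

2. Row III of [S] allows $\alpha_3^2+\alpha_4^2=\alpha_1^2$. Step 3 below shows that these forms are equivalent to forms in row XI, so they have $G_0=SO(3)$ rather than $\mathbb T^1$. For example, $\alpha_1=\alpha_3=1$, $\alpha_4=0$ gives $(e_1-e_3)\wedge(e_2+e_4)\wedge e_5$, twice the volume form of a Lagrangian 3-plane. This torsion occurs on $S^3\times\mathbb R^3$, with a left-invariant $J$ exchanging the factors and the connection that makes left-invariant fields parallel.

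## 2. Earlier proofs and what is new

To my knowledge, the only previous proof of the whole classification is Schoemann's [S, §3], which builds on work of Alexandrov, Friedrich and Schoemann [AFS]. It has five parts:

- For $X\ne0$, it decomposes the 3-forms under $U(2)$ and solves fifteen equations coming from a codifferential identity.
- For $X=0$, it sorts the circle subgroups of $U(3)$ into eight families and studies the orbits in their fixed spaces.
- It prunes the resulting lists with the Bianchi identity.
- It excludes finite isotropy groups by a ten-parameter computation in the Clifford algebra. Unpublished alternative proofs of this step, by Friedrich and by Swann, are mentioned in [S].
- It separates the orbits in row XI using invariant polynomials found by computer.

For integrable $J$ (rows I, IV, VIII–X), Zhao and Zheng obtained normal forms from curvature identities and structure equations; see [ZZ1, Proposition 1.7] and [ZZ2, §2]. The idea of writing the torsion of a balanced Hermitian threefold as a symmetric matrix and diagonalizing it is due to Zhou and Zheng [ZhZ], and I borrow it here. Agricola, Ferreira and Friedrich [AFF] study parallel skew torsion in dimension six with no prescribed $J$, and cite [S] for the classification under $U(3)$. Moroianu and Schwahn [MS] treat all dimensions under the extra assumption $dT=0$.

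The new contribution is the proof, together with the two corrections and the explicit full groups $G$. The key observation is that, apart from four rows that can be recognized at once, **$G_0$ fixes a complex line pointwise, even when $X=0$**. The Bianchi identity then reduces $T$ to two commuting elements of $\mathfrak{so}(4)$. One argument therefore produces the other seven rows. No subgroups are enumerated, finite isotropy needs no separate treatment, and neither Clifford algebras nor a computer are used.

Besides standard linear algebra, we use two textbook facts.

- **Takagi's factorization** [HJ, Corollary 4.4.4]. A complex symmetric matrix $B$ can be written as $uDu^\top$, with $u$ unitary and $D$ diagonal. The entries of $D$ are the singular values of $B$, that is, the nonnegative square roots of the eigenvalues of $B\bar B$, in any prescribed order.
- **The first Bianchi identity** [KN, Chapter III, Theorem 5.3]. If $\nabla T=0$, then $\mathfrak S\,R(x_1,x_2)x_3=\mathfrak S\,T(T(x_1,x_2),x_3)$, where $\mathfrak S$ is the cyclic sum.

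## 3. Preliminaries

It suffices to work in one tangent space. Parallel transport preserves $g$, $J$ and $T$. We can transport an adapted basis to any point, and from there along the rays of a coordinate ball. This gives a smooth adapted frame in which $T$ has the same constant coefficients.

For an adapted basis, put $H=\operatorname{span}(e_1,\dots,e_4)$ and $E=\operatorname{span}(e_5,e_6)$.

### The torsion as a matrix

Let $\zeta=(z_2\wedge z_3,\ z_3\wedge z_1,\ z_1\wedge z_2)^\top$. The nine forms $\bar z_j\wedge\zeta_k$ have equal length and form an orthogonal basis of $\Lambda^{2,1}$. We have
$$\bar z_1\wedge\zeta_2-\bar z_2\wedge\zeta_1=-2i\,\Omega\wedge z_3,\qquad \bar z_1\wedge\zeta_2+\bar z_2\wedge\zeta_1=-2i\,\kappa\wedge z_3. \tag{1}$$
By the first identity and its cyclic permutations, skew coefficient matrices account exactly for the forms $\Omega\wedge X$. Hence
$$T=\operatorname{Re}(a\,z_1\wedge z_2\wedge z_3)+\operatorname{Re}\sum_{j,k}B_{jk}\,\bar z_j\wedge\zeta_k+\Omega\wedge X \tag{2}$$
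for a unique number $a\in\mathbb C$, complex symmetric matrix $B$ and vector $X$. The three terms are $T_2,T_{12},T_6$.

Changing the adapted basis amounts to pulling back by some $u\in U(3)$. This sends $z$ to $uz$ and, by the cofactor formula, $\zeta$ to $(\det u)\,\bar u\zeta$. Therefore
$$a\mapsto(\det u)\,a,\qquad B\mapsto(\det u)\,u^{-1}B\bar u,\qquad B\bar B\mapsto u^{-1}B\bar Bu,\qquad X\mapsto u^{-1}X. \tag{3}$$
A scalar matrix $u=\lambda I$ multiplies $B$ by $\lambda$, so the factor $\det u$ in front of $B$ can always be cancelled. Takagi's factorization thus gives:

$(\ast)$ *By a change of adapted basis, $B$ can be turned into any symmetric matrix with the same singular values.*

Using (1) and $z_1\wedge z_2=\mu+i\nu$, we see that both families have
$$B=\begin{pmatrix}0&c&0\\c&0&0\\0&0&d\end{pmatrix},\qquad B\bar B=\operatorname{diag}(|c|^2,|c|^2,|d|^2).$$
Indeed, for such $B$ formula (2) reads
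$$T=\operatorname{Re}\big((\mu+i\nu)\wedge(az_3+d\bar z_3)-2ic\,\kappa\wedge z_3\big)+\Omega\wedge X,$$
and comparison of coefficients gives
$$\begin{array}{lllll}
\text{(F1):}&a=-\tfrac i2\alpha_1,&c=\tfrac12(\alpha_4+i\alpha_3),&d=-\tfrac i2\alpha_1,&X=\alpha_5e_5,\\[3pt]
\text{(F2):}&a=-\alpha_2-i\alpha_1,&c=\tfrac i2\beta_1,&d=\beta_2,&X=0.
\end{array} \tag{4}$$
The strict types in the table are read off from (4).

### The geometric input

Define
$$\sigma(x_1,x_2,x_3,w)=\mathop{\mathfrak S}_{x_1,x_2,x_3}\langle T(x_1,x_2),T(x_3,w)\rangle.$$
The following standard observation is our only use of curvature. For related uses of parallel vector fields, see [AFS] and [CMS, §8].

**Lemma.** *If $G_0$ fixes the vector $w$, then $\sigma(\cdot,\cdot,\cdot,w)=0$.*

*Proof.* Each $R(x_1,x_2)$ annihilates the parallel tensors $g,J,T$. It therefore lies in the Lie algebra of $G$, so it is skew and kills $w$. By the Bianchi identity and the skew-symmetry of $T$,
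$$\sigma(x_1,x_2,x_3,w)=\mathfrak S\,\langle R(x_1,x_2)x_3,w\rangle=-\mathfrak S\,\langle x_3,R(x_1,x_2)w\rangle=0.\qquad\square$$

## 4. Existence of the normal form

Steps 1 and 2 show that, in a suitable adapted basis, either $T$ is in one of the rows VII, VIII, X, XI, or
$$G_0\text{ fixes }e_5,e_6\quad\text{and}\quad T=\omega\wedge e_5+\eta\wedge e_6\ \text{ with }\ \omega,\eta\in\Lambda^2H. \tag{5}$$
Step 3 treats (5).

### Step 1. The case $X=0$

Suppose first that the three singular values of $B$ are all equal to $b$. If $b=0$, then $a\ne0$, and by (3) we can make $ia>0$. This is row VII. If $b>0$, then by $(\ast)$ we can put $B$ in the shape above with $c=ib$ and $d=b$. By (4), this is row X or XI.

Otherwise some singular value is simple. By $(\ast)$ we may take
$$B=\operatorname{diag}(b_1,b_2,b_3),\qquad b_j\ge0,\qquad b_3\notin\{b_1,b_2\},$$
where we choose $b_3=0$ if $B$ has rank two. If $B$ has rank one and $a=0$, this is row VIII. In every remaining case,
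$$b_1b_2\ne0\quad\text{or}\quad ab_3\ne0.$$

Let $u\in G$. By (3), $u$ commutes with $B\bar B$, so $u=\operatorname{diag}(v,\lambda)$ with $v\in U(2)$ and $|\lambda|=1$. Again by (3), a matrix of this shape multiplies each of the numbers
$$B_{11}B_{22}-B_{12}^2\qquad\text{and}\qquad a\,\overline{B_{33}}$$
by $\lambda^2$. One of them is nonzero and $u$ fixes $T$, so $\lambda=\pm1$. Hence $\lambda=1$ on $G_0$.

Since $B$ is diagonal and $X=0$, every term of (2) contains exactly one factor $z_3$ or $\bar z_3$. This proves (5).

### Step 2. The case $X\ne0$

Choose $e_5=X/|X|$. Then $G$ fixes $e_5$ and $e_6=Je_5$. Since $\Lambda^3H=\rho\wedge H$, we can write
$$T=\rho\wedge y+e_{56}\wedge y'+\omega\wedge e_5+\eta\wedge e_6,\qquad y,y'\in H,\quad\omega,\eta\in\Lambda^2H.$$
Put $\omega_{ij}=\omega(e_i,e_j)$, and likewise for $\eta$. Contraction with $\Omega$ is adjoint to $\Omega\wedge\cdot\,$, so it kills $T_2$ and $T_{12}$. It sends $\Omega\wedge X$ to $2X$. Applying it to $T$ gives
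$$2|X|e_5=y+y'+(\omega_{12}+\omega_{34})e_5+(\eta_{12}+\eta_{34})e_6.$$
Thus $y'=-y$ and $\omega_{12}+\omega_{34}\ne0$. After a unitary change of basis in $H$ we have $y=te_1$, so
$$T=t(e_{134}-e_{156})+\omega\wedge e_5+\eta\wedge e_6.$$

In components,
$$\sigma(e_i,e_j,e_k,e_l)=\sum_m\big(T_{ijm}T_{klm}+T_{jkm}T_{ilm}+T_{kim}T_{jlm}\big).$$
A component of $T$ can be nonzero only if its index set is $\{1,3,4\}$ or $\{1,5,6\}$, or contains exactly one of $5,6$. So only one product survives in each of the following sums, and the Lemma gives
$$0=\sigma(e_2,e_3,e_4,e_5)=T_{341}T_{251}=t\,\omega_{12},$$
$$0=\sigma(e_1,e_3,e_4,e_6)=T_{345}T_{165}=t\,\omega_{34}.$$
Adding these equations yields $t=0$, which proves (5).

### Step 3. Two commuting 2-forms

Assume (5). Regard $\omega,\eta$ as skew endomorphisms of $H$, by $\langle\omega x,y\rangle=\omega(x,y)$. For $x\in H$ we have $T(e_5,x)=\omega x$ and $T(e_6,x)=\eta x$. Also $T(e_5,e_6)=0$. So for $x,y\in H$ the Lemma gives
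$$0=\sigma(x,y,e_5,e_6)=\langle\omega y,\eta x\rangle-\langle\omega x,\eta y\rangle=\langle[\eta,\omega]x,y\rangle.$$
Thus $\omega$ and $\eta$ commute.

Recall that $\Lambda^2H=\mathfrak{so}(4)$ is the sum of two ideals, $\Lambda_+=\operatorname{span}(\rho,\mu,\nu)$ and $\Lambda_-\ni\kappa$. Each is isomorphic to $\mathbb R^3$ with the cross product. The components of $\omega$ and $\eta$ in each ideal commute, so they are linearly dependent. Therefore
$$T=\phi\wedge p+\chi\wedge q,\qquad \phi\in\Lambda_+,\quad\chi\in\Lambda_-,\quad p,q\in E.$$
The group $SU(2)$ fixes $\Lambda_+$ pointwise and acts on $\Lambda_-$ by all rotations. After rescaling $q$ we may thus take $\chi=\kappa$, and we remain free to replace $q$ by $-q$.

If $\phi\wedge p=0$, rotate $E$ so that $q=\beta_1e_5$ with $\beta_1>0$. This is row IX.

Otherwise, choose the factors so that $|p|=1$ and $\langle\phi,\rho\rangle\ge0$, and rotate $E$ so that $p=e_5$. Scalar matrices in $U(2)$ fix $\rho$ and $\kappa$, and multiply $\mu+i\nu=z_1\wedge z_2$ by an arbitrary phase. So we can arrange
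$$\phi=\alpha_1\nu+\alpha_5\rho,\qquad\alpha_1,\alpha_5\ge0,\quad(\alpha_1,\alpha_5)\ne(0,0).$$
Finally, choose the sign of $q$ so that $q=0$ or $q\succ0$.

Now $T$ is in one of the rows I–VI, unless $\alpha_5=0$ and $|q|=\alpha_1$. In that case (4) gives $X=0$, $a\ne0$ and $|c|=|d|>0$. The first paragraph of Step 1 then puts $T$ in row XI.

## 5. Isotropy groups and uniqueness

Let $T,T'$ be forms in the same row, and suppose $u^*T=T'$ with $u\in U(3)$. We show that their parameters agree, and we find all such $u$. This proves uniqueness within the row and computes $G$ at the same time.

**Row VII.** By (3), the condition is $(\det u)\alpha_1=\alpha_1'$. So $\alpha_1=\alpha_1'$ and $G=SU(3)$.

**Rows X and XI.** All singular values of $B$ equal $\beta_2$. Hence $\beta_2=\beta_2'$, so $B=B'$ and $u$ stabilizes $B$. By $(\ast)$, the stabilizer of $B$ is conjugate to that of $\beta_2I$, which is
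$$\{h\in U(3):hh^\top=(\det h)I\}.$$
Taking determinants gives $\det h=1$, so this group is $SO(3)$. By (3), the stabilizer of $B$ therefore also fixes $a$. Thus $a=a'$, and $G$ is conjugate to $SO(3)$.

In every other row, (4) shows that $T$ determines $E$. Either $X\ne0$ and $E=\operatorname{span}(X,JX)$, or $|c|\ne|d|$ and $E$ is the only eigenspace of $B\bar B$ of complex dimension one. So from now on $u=\operatorname{diag}(v,\lambda)$ with $v\in U(2)$ and $|\lambda|=1$. Note that $v^*\kappa=\kappa$ exactly when $v$ is diagonal, since $\kappa$ acts on $H=\mathbb C^2$ as $\operatorname{diag}(i,-i)$. Note also that $s$ changes the signs of $\nu,\kappa,e_5,e_6$.

**Row VIII.** The condition is $\bar\lambda(\det v)\beta_2=\beta_2'$. So $\beta_2=\beta_2'$ and $G=U(2)_1$.

**Row IX.** The condition $\beta_1\,v^*\kappa\wedge u^*e_5=\beta_1'\,\kappa\wedge e_5$ forces $\beta_1=\beta_1'$ and $\lambda=\pm1$. The solutions with $\lambda=1$ form $\mathbb T^2$, and $s$ is a solution with $\lambda=-1$. So $G=\mathbb T^2\rtimes\langle s\rangle$.

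**Rows I–VI.** The map $u$ preserves $\Lambda_+\wedge E$ and $\Lambda_-\wedge E$. The components of $T$ and $T'$ in $\Lambda_+\wedge E$ are nonzero and lie in $\Lambda_+\wedge e_5$. Hence $\lambda=\pm1$, and $u^*T=T'$ becomes
$$\lambda\alpha_5=\alpha_5',\qquad\lambda(\det v)\,\alpha_1=\alpha_1',\qquad\lambda\,v^*\kappa\wedge q=\kappa\wedge q'.$$
These equations give $\alpha_5=\alpha_5'$, $\alpha_1=\alpha_1'$ and $q=\pm q'$. The sign convention for $q$ then gives $q=q'$.

For $\lambda=1$ the solutions are all $v\in U(2)$ subject to two conditions: $\det v=1$ if $\alpha_1>0$, and $v$ is diagonal if $q\ne0$. They form $U(2)_0$ in row I, $SU(2)$ in rows II and V, $\mathbb T^2$ in row IV, and $\mathbb T^1$ in rows III and VI. The value $\lambda=-1$ is impossible if $\alpha_5>0$, and is attained by $s$ if $\alpha_5=0$. This gives the groups in the table.

Finally, any two rows differ in their strict type or in the isomorphism class of $G_0$, so they have no orbit in common. This completes the proof of the theorem. $\blacksquare$
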